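\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of Beli's representation theorem for quadratic lattices over dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\ord}{ord}
\newcommand{\oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\section*{Introduction}

Given quadratic lattices $M$ and $N$ over a local field, one would like to decide from their invariants whether $M$ represents $N$. O'Meara [OM1] did this for non-dyadic fields and for unramified extensions of $\mathbb Q_2$. Over an arbitrary dyadic field, Riehm [R] treated modular $M$, and Xu [X] found some necessary conditions. The complete answer is due to Beli, who announced it in [B2] and proved it in [B4]. It has since been applied to universal forms [HH] and to the arithmetic Springer theorem [He]. As far as we know, [B4] has remained the only proof.

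That proof is long. For necessity it shows that the conditions of the theorem are transitive, and then verifies them for all sublattices of index $\p$. Sufficiency is a descent on volume and rank, with the conditions checked again after each kind of step. The descent uses the classification theorem of [B3] and a description of the possible first vectors of a good BONG, in which the residue field $\mathbb F_2$ is exceptional.

We prove both directions together, and use neither transitivity, nor this descent, nor the classification theorem. There are three steps.

1. For a real number $s$ we consider a congruence $(*_s)$. It asks that the \emph{space} $FM$ represent $N\perp M^\sharp$ up to an error of a size prescribed by $s$. We show that $M$ represents $N$ iff every $(*_s)$ is solvable. No compatibility between the solutions is needed (\S3).

2. We solve $(*_s)$ for one $s$. This is a question about a single virtual quadratic space, which can have a negative answer only in dimension at most $2$ (\S4).

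3. We identify the answer with Beli's conditions (\S5).

Several ideas are borrowed. The reduction to equal ranks, the use of duality, essential indices, Lemma 2.4 and the last assertion of Proposition 2.5 come from [B4, \S2], as does the way we simplify $A_i$. We prove again what we need of them. Adjoining and cancelling hyperbolic planes is O'Meara's device, and Lemma 1.2 is a weighted form of his description of norm groups [OM, \S93A]. Lemmas 1.1 and 1.3 are variants of results in [B3]. Computing modulo a norm group follows the idea of Bak's form parameters. The plan of \S3, which is to start from a wasteful solution and prune it, imitates the construction of minimal realizations in linear systems theory.

\medskip

We now fix notation and state the results we quote. Let $F$ be a finite extension of $\mathbb Q_2$, with integers $\oo$, prime ideal $\p=\pi\oo$ and $e=\ord2$. For real $x$ put $\p^x=\{a\in F\mid\ord a\ge x\}$. The set $F^2$ of squares includes $0$. A form $Q$ has the bilinear form $B$ with $B(v,v)=Q(v)$. We write $[a_1,\dots,a_n]$ for a diagonal space, $\HH$ for the hyperbolic plane, $L^\sharp$ for a dual lattice, and $N\to M$ if $M$ represents $N$. Also $a_{1,i}=a_1\cdots a_i$ and $a_{1,0}=1$.

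For $a\in F^\times$ let $d(a)=\max_x\ord(a-x^2)-\ord a$. For the following facts see [OM, \S63], [H, Lemma 3] and [B1, \S1].

\begin{itemize}
\item[(F1)] The function $d$ depends only on the square class, has values in $\{0,1,3,\dots,2e-1,2e,\infty\}$, and vanishes exactly on the elements of odd order. We have $d(-1)\ge e$ and $d(ab)\ge\min\{d(a),d(b)\}$ (\emph{domination}).
\item[(F2)] Consequently, for $a,c\in F^\times$ we can write $a=c\lambda^2+r$ with $c\lambda^2\in a\oo$ and $\ord r=\ord a+d(ac)$, and no larger order of $r$ is possible. If $d(ac)<2e$, then $\ord rc$ is odd.
\item[(F3)] The Hilbert symbol $(a,b)$ is $1$ if $d(a)+d(b)>2e$. If $a$ is not a square, there is $b$ with $d(b)=2e-d(a)$ and $(a,b)=-1$.
\item[(F4)] A \emph{virtual space} is an element of the Grothendieck group of nondegenerate quadratic spaces. Those of dimension $0$ form a finite group, and those of dimension $0$ and determinant $1$ form a group $\{0,\chi\}$ of order $2$. A virtual space is a space if it has dimension $\ge3$, or dimension $2$ and determinant $\ne-1$. Put $\gamma(c,\eps)=[c\eps]-[c]$. Then $\gamma(c,\eps)-\gamma(c',\eps)$ is $0$ if $(cc',\eps)=1$, and $\chi$ otherwise.
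\end{itemize}

A sequence $x_1,\dots,x_n$ is a \emph{basis of norm generators} (BONG) of a lattice $L$ if $x_1\in L$, $Q(x_1)$ generates the norm ideal of $L$, and $x_2,\dots,x_n$ is a BONG of the projection of $L$ to $x_1^\perp$. Put $a_i=Q(x_i)$ and $R_i=\ord a_i$. The BONG is \emph{good} if $R_i\le R_{i+2}$ for all $i$, and we then write $L\cong{\prec}a_1,\dots,a_n{\succ}$. From [B1, \S\S2--4] we use the following.

\begin{itemize}
\item[(L1)] Every lattice has a good BONG, and a BONG determines its lattice. We have $R_{i+1}-R_i\ge-2e$ and $R_{i+1}-R_i+d(-a_ia_{i+1})\ge0$.
\item[(L2)] If $R_i\le R_{i+1}$, then $L={\prec}a_1,\dots,a_i{\succ}\perp{\prec}a_{i+1},\dots,a_n{\succ}$.
\item[(L3)] $L^\sharp\cong{\prec}a_n^{-1},\dots,a_1^{-1}{\succ}$.
\end{itemize}

Finally, take coordinates $(\xi,\eta)$ on $\HH$ with $Q=2\xi\eta$, and put $H_j=\oo\times\p^j$ for $j\in\mathbb Z$. We use O'Meara's cancellation law ([OM2], [OM, 93:14]).

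\begin{itemize}
\item[(L4)] If $K\perp H_j\cong K'\perp H_j$, then $K\cong K'$.
\end{itemize}

\section{Preliminary results}

\subsection{The invariants $\alpha_i$ and $d[\eps a_{1,i}b_{1,j}]$}

For $L\cong{\prec}a_1,\dots,a_n{\succ}$ and $1\le i<n$, Beli's invariant $\alpha_i(L)$ is the minimum of $(R_{i+1}-R_i)/2+e$ and the numbers
$$\max\{R_{i+1}-R_j,\ R_{j+1}-R_i\}+d(-a_ja_{j+1}),\qquad1\le j<n.$$
The sequence $\rho_j=R_j+R_{j+1}$ is nondecreasing, so the maximum is the first entry for $j\le i$ and the second for $j\ge i$.

From now on $M\cong{\prec}a_1,\dots,a_m{\succ}$ and $N\cong{\prec}b_1,\dots,b_n{\succ}$, relative to arbitrary fixed good BONGs. We put $R_i=\ord a_i$, $S_i=\ord b_i$, $\alpha_i=\alpha_i(M)$, $\beta_i=\alpha_i(N)$, and
$$X_i=[a_1,\dots,a_i],\qquad Y_i=[b_1,\dots,b_i].$$

\begin{definition}
Put $d[\eps a_{1,i}b_{1,j}]=\min\{d(\eps a_{1,i}b_{1,j}),\alpha_i,\beta_j\}$, omitting $\alpha_i$ if $i\in\{0,m\}$ and $\beta_j$ if $j\in\{0,n\}$. We abbreviate
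$$D_i=d[a_{1,i}b_{1,i}],\qquad E_i=d[-a_{1,i+1}b_{1,i-1}].$$
\end{definition}

\begin{lemma}
(i) $R_i+\alpha_i$ is nondecreasing in $i$, and $\alpha_i-R_{i+1}$ is nonincreasing.

(ii) $\alpha_i\ge0$. If $R_{i+1}-R_i\ge2e$, then $\alpha_i=(R_{i+1}-R_i)/2+e$.

(iii) The numbers $d[\eps a_{1,k-1}b_{1,l}]$ and $d[-\eps a_{1,k+1}b_{1,l}]$ are either equal or both $\ge R_k-R_{k+1}+\alpha_k$. The same holds with the roles of $M$ and $N$ exchanged.
\end{lemma}

\begin{proof}
(i) $R_i+\alpha_i$ is the minimum of $\rho_i/2+e$ and the numbers $\max\{\rho_i,\rho_j\}-R_j+d(-a_ja_{j+1})$. Subtracting $\rho_i$ gives $\alpha_i-R_{i+1}$. Each term is monotone as asserted.

(ii) By (L1), $d(-a_ja_{j+1})\ge\max\{0,R_j-R_{j+1}\}$. So the term of index $j$ is at least $R_{i+1}-\min\{R_j,R_{j+1}\}$ if $j\le i$, and at least $\max\{R_j,R_{j+1}\}-R_i$ if $j\ge i$. Both bounds are $\ge\max\{0,R_{i+1}-R_i\}$.

(iii) By (i) and the definition of $\alpha_k$, the numbers $\alpha_{k-1}$, $\alpha_{k+1}$ and $d(-a_ka_{k+1})$ are all $\ge R_k-R_{k+1}+\alpha_k$. Apply domination.
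\end{proof}

\subsection{Weighted spaces and their norm groups}

\begin{definition}
A \emph{weighted space} is a quadratic space $J$ with a basis $(v_k)$ and real \emph{weights} $t_k$. Put $\nu(\sum\lambda_kv_k)=\min_k(t_k+2\ord\lambda_k)$. A quadratic form $P$ on $J$ is \emph{integral} if its bilinear form satisfies
$$2\ord P(v,v')\ge\nu(v)+\nu(v')$$
for all $v,v'\ne0$, and \emph{strictly integral} if this is always strict. It is \emph{even} if it is integral and $\ord P(v)\ge\nu(v)+e$ for all $v$.
\end{definition}

These properties can be checked on the basis. Suppose that $J$ is integral, meaning that its own form $Q$ is. The \emph{height} of $v_k$ is $h_k=\ord Q(v_k)-t_k\ge0$. For $t\in\mathbb R$ and $c\in F^\times$ put
$$\g_t(J)=\{Q(v)\mid\nu(v)\ge t\}+\p^{t+e},\qquad w_J(c)=\min\Big\{e,\ \min_k\big(h_k+d(cQ(v_k))\big)\Big\},$$
where isotropic $v_k$ are ignored. By domination,
\begin{equation}\tag{1}
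w_J(c)=w_J(c')\quad\text{if }d(cc')\ge e-\min_kh_k.
\end{equation}
In particular $w_J(-c)=w_J(c)$. For $h\ge0$ and $w\le e$ put
$$G_t(c,h,w)=(cF^2\cap\p^{t+h})+\p^{t+w}.$$
Cross terms and doubles of values lie in $\p^{t+e}$. Hence these sets are additive groups, and $\g_t(J)=\p^{t+e}+\sum_kG_t(Q(v_k),h_k,e)$. By (F2), a nonzero $a\in G_t(c,h,w)$ satisfies $\ord a+d(ac)\ge t+w$, and the converse holds for $a\in\p^{t+h}$. Therefore
\begin{equation}\tag{2}
G_t(c,h,w)=G_t(c',h,w)\quad\text{if }d(cc')\ge w-h.
\end{equation}

\begin{lemma}
Let $J$ be an integral weighted space.

(i) Let $0\le h\le\min_kh_k$ and $w\le e$. The following are equivalent: $w_J(c)\ge w$; $Q(v_k)\in G_{t_k}(c,h,w)$ for all $k$; $\g_t(J)\subseteq G_t(c,h,w)$ for all $t$.

(ii) If the basis vector $v_0$ has the least height $h_0<\infty$ and $c_0=Q(v_0)$, then $\g_t(J)=G_t(c_0,h_0,w_J(c_0))$.
\end{lemma}

\begin{proof}
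Part (i) follows from the remarks above. For (ii) put $w=w_J(c_0)$. By (i) it remains to show that $\p^{t+w}\subseteq\g_t(J)$, and we may assume $w=h_k+d(c_0Q(v_k))<e$. Write $Q(v_k)=c_0\lambda^2+r$ as in (F2). Then $r\in\g_{t_k}(J)$, $\ord r=t_k+w$, and $\ord rc_0$ is odd. So $\g_t(J)$ contains $rF^2\cap\p^{t+w}$. It also contains $c_0F^2\cap\p^{t+w}$, since $w\ge h_0$. As the residue field is perfect, the order of any nonzero element of $\p^{t+w}$ can be raised by subtracting an element of one of these two sets. We repeat this until we reach $\p^{t+e}$.
\end{proof}

\begin{lemma}
Let $K\cong{\prec}a_1,\dots,a_n{\succ}$ with $R_1>s$ and, if $n>1$, $R_1+R_2>2s$. Then $K$ has a basis such that, with all weights equal to $s$, the form $Q$ is strictly integral, the least height is $R_1-s$ and is attained at $x_1$, and
$$w_K(c)=\min\Big\{e,\ R_1-s+d(a_1c),\ \min_{1\le j<n}\big(R_{j+1}-s+d(-a_ja_{j+1})\big)\Big\}.$$
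\end{lemma}

\begin{proof}
The case $n=1$ is clear. Let $n=2$ and $R_2<R_1$. By (F2) and (L1) there is $g=a_2+\theta^2a_1$ of order $R_2+d(-a_1a_2)\ge R_1$. Then $\ord\theta=(R_2-R_1)/2\ge-e$. So the lattice with basis $x_1,x_2+\theta x_1$ has norm $a_1\oo$ and BONG $x_1,x_2$, and it is $K$. The inner product of the two basis vectors has order $(R_1+R_2)/2>s$, and the second vector has height $h=R_2-s+d(-a_1a_2)$. The formula is clear if $h\ge e$. Otherwise $d(-a_1a_2)<2e$, because $R_2\ge(R_1+R_2)/2-e>s-e$. Then $\ord ga_1$ is odd, so $d(gc)=0$ or $d(a_1c)=0$, and the formula follows from $h\ge R_1-s$.

In general (L2) gives $K=K_1\perp{\prec}a_k,\dots,a_n{\succ}$, where $K_1$ is one of the lattices just treated, $k\in\{2,3\}$, and $R_k\ge R_1,R_{k-1}$. We apply induction to the second summand. Domination gives $R_k-s+d(-a_{k-1}c)\ge w_{K_1}(c)$. So in the resulting minimum we may replace $R_k-s+d(a_kc)$ by $R_k-s+d(-a_{k-1}a_k)$.
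\end{proof}

\section{Main theorem}

\begin{definition}
For $1\le i\le\min\{m-1,n\}$, let $A_i$ be the minimum of
$$(R_{i+1}-S_i)/2+e,\quad R_{i+1}-S_i+E_i,\quad R_{i+1}+R_{i+2}-S_{i-1}-S_i+d[a_{1,i+2}b_{1,i-2}],$$
the last being omitted if $i=1$ or $i=m-1$. If $n\le m-2$, the symbol $S_{n+1}+A_{n+1}$ denotes the minimum of $R_{n+2}+E_{n+1}$ and $R_{n+2}+R_{n+3}-S_n+d[a_{1,n+3}b_{1,n-1}]$, the latter being omitted if $n=m-2$.
\end{definition}

\begin{theorem}[Beli]
Suppose that $FN\to FM$. Then $N\to M$ iff the following four conditions hold.

(i) If $1\le i\le n$, then either $R_i\le S_i$, or $1<i<m$ and $R_i+R_{i+1}\le S_{i-1}+S_i$.

(ii) $d[a_{1,i}b_{1,i}]\ge A_i$ for $1\le i\le\min\{m-1,n\}$.

(iii) $[b_1,\dots,b_{i-1}]\to[a_1,\dots,a_i]$ whenever $1<i\le\min\{m-1,n+1\}$, $R_{i+1}>S_{i-1}$ and $A_{i-1}+(S_i+A_i)>2e+R_i$.

(iv) $[b_1,\dots,b_{i-1}]\to[a_1,\dots,a_{i+1}]$ whenever $1<i\le\min\{m-2,n+1\}$ and $S_i\ge R_{i+2}>S_{i-1}+2e\ge R_{i+1}+2e$. The inequality $S_i\ge R_{i+2}$ is omitted for $i=n+1$.
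\end{theorem}

In the rest of this section we put the conditions in the form in which they will arise.

\subsection*{Reduction to the case $m=n$}

\begin{lemma}
It suffices to prove Theorem 2.1 for $m=n$.
\end{lemma}

\begin{proof}
Let $m>n$, take a lattice $K$ with $FM\cong FN\perp FK$, and put $N_r=N\perp\pi^rK$ with $r$ large. Then $N\to M$ iff $N_r\to M$. The BONG of $N$ followed by a good BONG of $\pi^rK$ is a good BONG of $N_r$, and $S_i$ tends to infinity with $r$ for $i>n$.

The $\beta_j$ with $j<n$ are the same for $N_r$ and $N$, while $\beta_n$ tends to infinity by Lemma 1.1(ii). So the $D_i$ and $A_i$ with $i\le n$ are unchanged. The number $S_{n+1}+A_{n+1}$ for $N_r$ equals the one for $N$ if the latter is finite, and tends to infinity otherwise. Hence each condition for $(M,N)$ is equivalent to the same condition for $(M,N_r)$.

The additional conditions for $(M,N_r)$ hold. Indeed, for $i>n$ we have $R_i\le S_i$ and $A_i<0$, and for $i>n+1$ the hypotheses of (iii) and (iv) fail.
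\end{proof}

From now on $m=n$ and $FN\cong FM=V$. Thus $D_0=D_n=\infty$. We put $R_j=S_j=-\infty$ for $j<1$ and $R_j=S_j=+\infty$ for $j>n$. A term of a minimum that involves such an index counts as $+\infty$. Condition (i) now says that $R_i\le S_i$ or $R_i+R_{i+1}\le S_{i-1}+S_i$, for each $i$.

\subsection*{Dualization}

By \emph{duality} we mean replacing $(M,N)$ with $(N^\sharp,M^\sharp)$. By (L3) it replaces $R_i,S_i$ with $-S_{n+1-i},-R_{n+1-i}$, and $\alpha_i,\beta_i$ with $\beta_{n-i},\alpha_{n-i}$. Since $a_{1,n}b_{1,n}$ is a square, it replaces $D_i,E_i,A_i$ with $D_{n-i},E_{n-i},A_{n-i}$. By Witt cancellation, $Y_j\to X_i$ becomes $Y_{n-i}\to X_{n-j}$. So it preserves conditions (i)--(iv). The parameter $s$ below is replaced with $-s$.

\subsection*{Essential indices}

\begin{definition}
A \emph{level} is a real number $s$ with $2s\notin\mathbb Z$. An index $1\le i\le n$ is \emph{essential} if $R_{i+1}>S_{i-1}$ and $R_{i+1}+R_{i+2}>S_{i-2}+S_{i-1}$. For such $i$ let $I_i$ be the set of levels $s$ with $s_i^-<s<s_i^+$, where
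$$2s_i^-=S_{i-1}+\max\{R_i,S_{i-2}\},\qquad2s_i^+=R_{i+1}+\min\{S_i,R_{i+2}\}.$$
Put
\begin{align*}
w_i(s)&=\min\{e,\ R_{i+1}-s+E_i,\ s-S_{i-1}+E_{i-1}\},\\
w_i'(s)&=\min\{S_i-s+D_i,\ s-R_i+D_{i-1}\}.
\end{align*}
We denote by $C_i(s)$ the condition: $w_i'(s)\ge w_i(s)$, and $Y_{i-1}\to X_i$ if $w_i(s)=e$.
\end{definition}

The indices $1$ and $n$ are essential. Duality turns $C_i(s)$ into $C_{n+1-i}(-s)$.

\begin{lemma}
Assume 2.1(i) and let $i$ be essential. Then $R_i\le S_i$, the set $I_i$ is not empty, and for $s\in I_i$ we have
$$R_{i-1}+R_i,\ S_{i-2}+S_{i-1},\ S_{i-1}+R_i\ <\ 2s\ <\ R_{i+1}+R_{i+2},\ S_i+S_{i+1},\ R_{i+1}+S_i.$$
\end{lemma}

\begin{proof}
If $R_i>S_i$, then 2.1(i) gives $R_{i+1}<S_{i-1}$, which is false. So $R_i\le S_i$, and $s_i^-<s_i^+$ follows by comparing the terms. Condition 2.1(i) at $i+1$ gives $2s_i^+\le S_i+S_{i+1}$, and at $i-1$ it gives $R_{i-1}+R_i\le2s_i^-$. The other inequalities define $I_i$.
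\end{proof}

\begin{lemma}
If neither $i$ nor $i+1$ is essential, then $D_i\ge A_i$.
\end{lemma}

\begin{proof}
We have $R_{i+1}+R_{i+2}\le S_{i-1}+S_i$, since otherwise one of the two indices is essential. So $d[a_{1,i+2}b_{1,i-2}]\ge A_i$. By Lemma 1.1(iii), used twice, it suffices to show that $R_{i+1}-R_{i+2}+\alpha_{i+1}$ and $S_{i-1}-S_i+\beta_{i-1}$ are $\ge A_i$. By duality we need only treat the first. If $R_{i+2}\le S_i$, it is at least $R_{i+1}-S_i+E_i\ge A_i$. Otherwise $R_{i+2}+R_{i+3}\le S_{i-1}+S_i$, as $i+1$ is not essential. By Lemma 1.1(i) it is then at least
$$R_{i+1}-R_{i+3}+\alpha_{i+2}\ge R_{i+1}+R_{i+2}-S_{i-1}-S_i+\alpha_{i+2}\ge A_i.$$
\end{proof}

\begin{proposition}
Assume 2.1(i). Then 2.1(ii) and (iii) hold iff $C_i(s)$ holds for all essential $i$ and all $s\in I_i$.

Moreover, if 2.1(ii) holds, $1<i<n$ and $R_{i+1}>S_{i-1}$, then the last inequality in 2.1(iii) is equivalent to $E_{i-1}+E_i>2e+S_{i-1}-R_{i+1}$.
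\end{proposition}

\begin{proof}
Put $x=R_{i+1}+E_i$ and $y=E_{i-1}-S_{i-1}$. Since $E_i\le\alpha_{i+1}$ and $E_{i-1}\le\beta_{i-2}$,
\begin{equation}\tag{3}
x-e\le(R_{i+1}+R_{i+2})/2,\qquad e-y\ge(S_{i-2}+S_{i-1})/2.
\end{equation}

Let $i<n$ be essential. In the third term of $A_i$ we may replace $d[a_{1,i+2}b_{1,i-2}]$ by $E_{i-1}$. Indeed, if they differ, then by Lemma 1.1(iii) both versions of this term exceed $R_{i+1}-S_i+\alpha_{i+1}$, hence also the second term. Thus
$$S_i+A_i=\min\{(R_{i+1}+S_i)/2+e,\ x,\ y+R_{i+1}+R_{i+2}\}.$$
Lemma 1.1(iii) also gives $E_{i-1}\ge\min\{D_i,\ S_{i-1}-S_i+\beta_{i-1}\}$, so that
\begin{equation}\tag{4}
y+R_{i+1}+S_i\ge\min\{S_i+D_i+1,\ x\}.
\end{equation}
The function $s+w_i(s)$ is nondecreasing. By (3) its supremum on $I_i$ is
$$\kappa=\min\{s_i^++e,\ x,\ y+2s_i^+\}=\min\{S_i+A_i,\ y+R_{i+1}+S_i\}.$$
If $\kappa<S_i+A_i$, then (4) gives $\kappa>S_i+D_i$. Hence $D_i\ge A_i$ iff $S_i+D_i\ge\kappa$, and in that case $\kappa=S_i+A_i$.

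So 2.1(ii) at $i$ is equivalent to $S_i-s+D_i\ge w_i(s)$ on $I_i$. Dually, for essential $i>1$, 2.1(ii) at $i-1$ is equivalent to $s-R_i+D_{i-1}\ge w_i(s)$ on $I_i$. By Lemma 2.4, condition 2.1(ii) is therefore equivalent to $w_i'\ge w_i$ on $I_i$ for all essential $i$.

Now assume 2.1(ii). The relation $Y_{i-1}\to X_i$ is trivial for $i=1,n$. So it remains to prove that, for $1<i<n$ with $R_{i+1}>S_{i-1}$, the following are equivalent:

(a) $(S_i+A_i)+(A_{i-1}-R_i)>2e$;

(b) $x+y>2e$;

(c) $i$ is essential and $w_i(s)=e$, that is $e-y<s<x-e$, for some $s\in I_i$.

Since $S_i+A_i\le x$ and $A_{i-1}-R_i\le y$, (a) implies (b). If (c) holds, then $S_i+A_i=\kappa>e+s$ and dually $A_{i-1}-R_i>e-s$, which gives (a).

Assume (b). Then $i$ is essential by (3). We claim that $e-y<s_i^+$. If $2s_i^+=R_{i+1}+R_{i+2}$, this follows from (3). Otherwise (4) gives $y+2s_i^+\ge\min\{\kappa+1,x\}$. So either $y+2s_i^+\ge x>2e-y$ or $y+2s_i^+>\kappa=s_i^++e$, and the claim follows. Dually $s_i^-<x-e$. Hence the intervals $(e-y,x-e)$ and $(s_i^-,s_i^+)$ meet, which is (c).
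\end{proof}

\section{Reduction to one level}

BONGs are not used in this section.

\begin{definition}
For a level $s$, let $L_s$ be the weighted space $FN\perp FM$ in which a basis of $N$ has weight $s$ and a basis of $M^\sharp$ has weight $-s$. We say that $(M,N)$ satisfies $(*_s)$ if there is a linear map $\phi:L_s\to V$ such that $Q\circ\phi-Q$ is even.
\end{definition}

The function $\nu$ does not depend on the bases chosen. The condition $(*_s)$ is preserved by orthogonal sums of pairs, and it coincides with $(*_{-s})$ for the dual pair.

\begin{theorem}
$N\to M$ iff $(*_s)$ holds for every level $s$.
\end{theorem}

If $N\subseteq M$, we take $\phi(y,x)=y+x$. Then $Q\circ\phi-Q=2B(y,x)$ is even, because $B(N,M^\sharp)\subseteq\oo$.

For the converse we need two lemmas. Suppose that $0<s<1$. A form $P$ on $L_s$ is then even iff $P(N\perp M^\sharp)\subseteq2\oo$ and $P(N)\subseteq2\p$. Call a linear map $\Phi:L_s\to W\perp\HH^k$, where $W$ is a nondegenerate space, \emph{admissible} if its $\HH^k$-component sends $N$ into $H_1^k$ and $M^\sharp$ into $H_0^k$. Each monomial of an even form can be written as $2\xi\eta$, with $\xi,\eta$ linear forms that are integral on $N\perp M^\sharp$ and $\eta(N)\subseteq\p$. So every even form is induced by an admissible map to some $\HH^k$.

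\begin{lemma}
Let $\Phi:L_s\to W\perp\HH^k$ be admissible, with $k\ge1$. If an isotropic vector $f\ne0$ is orthogonal to the image of $\Phi$, then $Q\circ\Phi$ is also induced by an admissible map to $W\perp\HH^{k-1}$.
\end{lemma}

\begin{proof}
Suppose that $f\in W$, and split off from $W$ a hyperbolic plane containing $f$. The component of $\Phi$ in this plane has values in $Ff$, so deleting it does not change $Q\circ\Phi$. The plane is then free to replace the last summand of $\HH^k$.

Otherwise scale $f$ so that its coordinates $\xi_r(f),\eta_r(f)$ in $\HH^k$ generate $\oo$. If some $\eta_r(f)$ is a unit, put $\ell=\eta_r\circ\Phi/\eta_r(f)$. If not, some $\xi_r(f)$ is a unit, and we put $\ell=\xi_r\circ\Phi/\xi_r(f)$. In both cases $\Phi-\ell f$ is admissible and induces the same form as $\Phi$. One of its two coordinates in the $r$-th plane is zero, so that plane can be deleted.
\end{proof}

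\begin{lemma}
Suppose that $N\perp H_{j+1}\to M\perp H_j$ and that $(M,N)$ satisfies $(*_s)$ for a level $s$ with $j<s<j+1$. Then $N\to M$.
\end{lemma}

\begin{proof}
Multiplying all forms by $\pi^{-j}$ turns $(*_s)$ into $(*_{s-j})$, so we take $j=0$. Let
$$\tilde N=N\perp H_1'\subseteq\tilde M=M\perp H_0',\qquad H_1'\cong H_1,\quad H_0'\cong H_0.$$
Let $\tilde L$ be the weighted space of this pair and $\Sigma:\tilde L\to F\tilde M$ the sum map. Extend the map $\phi$ of $(*_s)$ to $\tilde L$ by zero on $H_1'$ and $H_0'$. Then $Q\circ\phi-Q$ and $Q\circ\Sigma-Q$ are both even on $\tilde L$. Hence $Q\circ\Sigma=Q\circ\Phi$ for an admissible map $\Phi:\tilde L\to V\perp\HH^k$. Take $k$ minimal. We have $k\ge1$, as $Q\circ\Sigma$ has rank $n+2$.

Let $U$ be the image of $\Phi$. By Lemma 3.2, $U^\perp$ is anisotropic. In particular $U$ is nondegenerate, so $\Phi$ and $\Sigma$ have the same kernel, namely the radical of $Q\circ\Sigma$. Thus $\Phi$ induces an isometry $F\tilde M\cong U$. Witt cancellation gives $U^\perp\cong\HH^{k-1}$, whence $k=1$.

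We have obtained an identification $F\tilde M=V\perp\HH$ under which
$$\tilde N\subseteq N'\perp H_1,\qquad\tilde M^\sharp\subseteq M'\perp H_0,$$
where $N'$ and $M'$ are the projections of $\tilde N$ and $\tilde M^\sharp$ to $V$. Both $B(\tilde N,\tilde M^\sharp)$ and $B(H_1,H_0)$ lie in $\oo$, so $N'\subseteq M'^\sharp$.

The $\p$-modular lattice $H_1'$ splits $N'\perp H_1=\tilde N+H_1$, because $B(H_1',\tilde N+H_1)\subseteq\p$. Its complement contains $N$, and is isometric to $N'$ by (L4). So $N\to N'$. In the same way $M^\sharp\to M'$, that is $M'^\sharp\to M$. Hence $N\to M$.
\end{proof}

\begin{proof}[End of the proof of Theorem 3.1]
Since $FN\to\HH^n$, we have $N\to H_{j_0}^n$ for some $j_0$. The orthogonal complement of $N$ in $M\perp H_{j_0}^n$ spans a copy of $\HH^n$, so it represents $H_{j_1}^n$ for some $j_1>j_0$. Adding to both sides the $H_j^n$ with $j_0<j<j_1$, we get
$$N\perp H_{j_0+1}^n\perp\dots\perp H_{j_1}^n\ \to\ M\perp H_{j_0}^n\perp\dots\perp H_{j_1-1}^n.$$
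Each pair $(H_j,H_{j+1})$ satisfies every $(*_s)$, since $H_{j+1}\subseteq H_j$. Hence so does the sum of $(M,N)$ and any collection of such pairs. We can therefore remove these pairs one at a time by Lemma 3.3.
\end{proof}

\section{Solving the congruence at one level}

Fix a level $s$. There are unique $0\le p,q\le n$ such that
\begin{equation}\tag{5}
\begin{aligned}
R_p&<s<R_{p+1},&R_{p-1}+R_p&<2s<R_{p+1}+R_{p+2},\\
S_q&<s<S_{q+1},&S_{q-1}+S_q&<2s<S_{q+1}+S_{q+2}.
\end{aligned}
\end{equation}
Namely, if $R_{k-1}+R_k<2s<R_k+R_{k+1}$, then $p=k$ when $R_k<s$ and $p=k-1$ otherwise, and similarly for $q$. By (L2), $L_s=L^-\perp L^+$, where
\begin{align*}
L^-&\text{ is spanned by }{\prec}b_1,\dots,b_q{\succ}\perp{\prec}a_{p+1},\dots,a_n{\succ}^\sharp,\\
L^+&\text{ is spanned by }{\prec}b_{q+1},\dots,b_n{\succ}\perp{\prec}a_1,\dots,a_p{\succ}^\sharp.
\end{align*}
Let $L^*$ be the space $L^-$ with the dual basis and the opposite weights, and let $\nu^*$ be its function $\nu$. It is made of ${\prec}b_1,\dots,b_q{\succ}^\sharp$ with weight $-s$ and ${\prec}a_{p+1},\dots,a_n{\succ}$ with weight $s$.

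By (5) and (L3), Lemma 1.3 applies to the four summands of $L^*$ and $L^+$, and we use the bases it provides. So $L^*$ and $L^+$ are strictly integral, with least heights
$$u=\min\{R_{p+1}-s,\ s-S_q\},\qquad u'=\min\{S_{q+1}-s,\ s-R_p\},$$
respectively. No height is an integer. Put
$$\Lambda_t=\g_t(L^*),\quad\sigma=w_{L^*},\quad\tau=w_{L^+},\quad Z=V-L^-=X_p-Y_q,\quad z=\dim Z=p-q.$$
Informally, a solution $\phi$ must embed $L^-$, and the values of $Q$ on $L^+$ must then be produced in what remains of $V$. Values in $\Lambda_t$ are available at no cost.

\subsection{Even perturbations of $L^-$}

For $\lambda\in\Lambda_s$ and $\mu\in\Lambda_{-s}$, let $A(\lambda,\mu)$ be the space with Gram matrix $\left(\begin{smallmatrix}\lambda&1\\1&\mu\end{smallmatrix}\right)$. Note that $\lambda\mu\in\p$. Let $\Gamma$ be the group generated by the virtual spaces $\HH-A(\lambda,\mu)$. Such a generator is $0$ if $\lambda\mu=0$, and otherwise equals $\gamma(\lambda,1-\lambda\mu)=\gamma(\mu,1-\lambda\mu)$. As $\Gamma$ is finite, each of its elements is a sum of generators.

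\begin{lemma}
Let $Q'=Q+P$, where $P$ is even on $L^-$, and let $B'$ be its bilinear form. Let $(v_k)$ be the basis of $L^-$, with weights $t_k$.

(i) $\nu^*(v)=\min_k(2\ord B'(v,v_k)-t_k)$. The form $Q'$ is nondegenerate and strictly integral on $L^*$, and it gives the same groups $\Lambda_t$ as $Q$.

(ii) As $P$ varies, $(L^-,Q')-(L^-,Q)$ runs over $\Gamma$.
\end{lemma}

\begin{proof}
(i) The formula holds for $Q$ by definition. The coordinates of $v$ in the basis $(v_k)$ are its inner products with the basis of $L^*$. So strict integrality of $L^*$ gives $\nu(v)>\nu^*(v)$ for $v\ne0$. Hence $2\ord P(v,v_k)-t_k>\nu^*(v)$, and $P$ is even and strictly integral on $L^*$. All the assertions follow.

(ii) Take $y_1,y_2\in L^-$ with $\nu^*(y_1)\ge s$ and $\nu^*(y_2)\ge-s$, and put $\ell_r=B(y_r,\cdot)$. Take a basis $f_1,f_2$ of $\HH$ with
$$Q(f_1)=\lambda_0\in\p^{e+s},\qquad Q(f_2)=\mu_0\in\p^{e-s},\qquad B(f_1,f_2)=\zeta\in\oo^\times.$$
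Every such triple $(\lambda_0,\mu_0,\zeta)$ occurs, since $\lambda_0\mu_0\in4\p$. We have $B(y_1,y_2)\in\p$. So $y_1+f_1$ and $y_2+f_2$ span a subspace $\Pi\cong A(\lambda,\mu)$ of $L^-\perp\HH$ with $\lambda\in\Lambda_s$ and $\mu\in\Lambda_{-s}$, and all such pairs $(\lambda,\mu)$ occur. Projection identifies $\Pi^\perp$ with $L^-$, endowed with the form
$$Q'=Q+\frac{2\zeta\ell_1\ell_2-\mu_0\ell_1^2-\lambda_0\ell_2^2}{\zeta^2-\lambda_0\mu_0}.$$
Here $Q'-Q$ is even and $(L^-,Q')-(L^-,Q)=\HH-\Pi$. By (i) this move can be repeated starting from $Q'$, so every element of $\Gamma$ is reached.

Conversely, each monomial of an even form is $2\ell_1\ell_2$, with linear forms satisfying $2\ord\ell_1(v)\ge\nu(v)+s$ and $2\ord\ell_2(v)\ge\nu(v)-s$. By (i), adding it is a move as above, with $\lambda_0=\mu_0=0$ and $\zeta=1$.
\end{proof}

\begin{lemma}
Condition $(*_s)$ holds iff there are a space $Z'\in Z+\Gamma$ and a linear map $\psi:L^+\to Z'$ such that $Q\circ\psi$ is integral and
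$$Q(v)-Q(\psi v)\in\Lambda_{\nu(v)}\quad\text{for every basis vector $v$ of $L^+$.}$$
In particular, $(*_s)$ implies $z\ge0$. It holds if some space $Z'\in Z+\Gamma$ contains an integral weighted space $J$ with $\g_t(L^+)\subseteq\g_t(J\perp L^*)$ for all $t$.
\end{lemma}

\begin{proof}
Let $Q'=Q\circ\phi=Q+P$ with $P$ even. By Lemma 4.1, $V=\phi(L^-)\perp Z'$ with $Z'\in Z+\Gamma$. For $v\in L^+$ write $\phi v=\phi(\theta v)+\psi v$, with $\theta v\in L^-$ and $\psi v\in Z'$. For $y\in L^-$ we have $B'(\theta v,y)=P(v,y)$, so $\nu^*(\theta v)\ge\nu(v)$ by Lemma 4.1(i). The identity $Q\circ\psi=Q+P-Q'\circ\theta$ now shows that $\psi$ has the required properties.

Conversely, Lemma 4.1 gives an even perturbation $Q'$ of $Q$ on $L^-$ with $(L^-,Q')\perp Z'\cong V$. For each basis vector $v$ of $L^+$ choose $\theta v\in L^-$ with $\nu^*(\theta v)\ge\nu(v)$ and $Q'(\theta v)\equiv Q(v)-Q(\psi v)\pmod{\p^{\nu(v)+e}}$. Extend $\theta$ linearly, and put $\phi(y+v)=(y+\theta v,\psi v)$ for $y\in L^-$ and $v\in L^+$. By Lemma 4.1(i) the form $Q\circ\phi-Q$ is integral. Its values on the basis show that it is even.

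For the last assertion, choose the images of the basis vectors in $J$, with $\nu(\psi v)\ge\nu(v)$.
\end{proof}

\begin{lemma}
Let $c\in F^\times$.

(i) Every $\gamma\in\Gamma$ has $d(\det\gamma)\ge u+\sigma(c)$. If $u>e$, then $\Gamma=0$.

(ii) If $\sigma(c)=e$, then $[c]+\gamma$ is a space for every $\gamma\in\Gamma$.

(iii) Let $v$ be a basis vector of $L^*$ of finite height $h$, and suppose that $\p^{t+w}\subseteq\Lambda_t$ for all $t$. Then $\gamma(Q(v),\eps)\in\Gamma$ whenever $d(\eps)\ge h+w$.

(iv) If $\sigma(c)<e$, then $\gamma(c,\eps)+\chi\in\Gamma$ for some $\eps$ with $d(\eps)>u+e$.
\end{lemma}

\begin{proof}
(i) Consider a generator with $\lambda\mu\ne0$, and put $\eps=1-\lambda\mu$. If $u>e$, then $\lambda\mu\in4\p$ and $\eps$ is a square. Let $u<e$, $h=\ord\lambda-s$ and $h'=\ord\mu+s$. By symmetry we may assume $u\le h\le h'$. By Lemma 1.2(i), $h+d(\lambda c)$ and $h'+d(-\mu c)$ are $\ge\sigma(c)$. Hence $-\lambda\mu=y^2+r$ with $\ord y\ge h$ and $\ord r\ge h+\sigma(c)$. From $\eps=(1+y)^2-2y+r$ we get $d(\eps)\ge h+\sigma(c)$. Domination extends the bound to $\Gamma$.

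(ii) Here $d(\eps)\ge e+h$ and $d(\lambda c)\ge e-h$. Both inequalities are strict, as $h\notin\mathbb Z$. So $(\lambda c,\eps)=1$ and $[c]+\gamma(\lambda,\eps)=[c\eps]$. Since $\sigma(c\eps)=e$ by (1), we can go on adding generators.

(iii) Up to a square, $\eps=1-Q(v)\mu$ with $\mu\in\p^{w-t}\subseteq\Lambda_{-t}$, where $t=\pm s$ is the weight of $v$.

(iv) Take a basis vector $v$ of $L^*$ whose height $h$ satisfies $h+d(cQ(v))<e$. By (F3) there is $\eps$ with $d(\eps)>h+e$ and $(cQ(v),\eps)=-1$. Apply (F4), and (iii) with $w=e$.
\end{proof}

\subsection{The solution}

\begin{lemma}
(i) If $u,u'>e$, then $(*_s)$ holds iff $Z$ is a space.

(ii) $(*_s)$ holds if $z\ge3$. It also holds if $z=2$, $u\le u'$ and $u<e$.
\end{lemma}

\begin{proof}
We use Lemma 4.2. In (i) we have $\Gamma=0$, and $\psi=0$ has the required properties.

(ii) If $z\ge3$, then $Z$ is a space. Let $W$ be a nondegenerate ternary subspace. By (F4), $J=W-[\pi\det W]$ is a binary space, with determinant of odd order. Give an orthogonal basis of $J$ the heights $0$. Then $\g_t(J)=\p^t\supseteq\g_t(L^+)$ by Lemma 1.2(ii).

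In the second case let $c_0$ be the value of $Q$ at a basis vector of $L^*$ of height $u$. Take $\eps$ with $d(\eps)=2e$ and $(\pi,\eps)=-1$. By Lemma 4.3(iii), $\gamma(\pi c_0,\eps)+\chi=\gamma(c_0,\eps)\in\Gamma$. For a suitable $c$, $Z$ is $[\pi c_0,c]$ or $[\pi c_0,c]+\chi$. So $Z+\Gamma$ contains $[\pi c_0,c]$ or $[\pi c_0\eps,c]$. Let $J$ be the first line of this space, with height $u$. Then $\g_t(J\perp L^*)=\p^{t+u}\supseteq\g_t(L^+)$ by Lemma 1.2(ii).
\end{proof}

We distinguish three further types of level. To each we attach an element $c_0$, a virtual space $Z_1$ of dimension $1$, and numbers $w,w'$.

\emph{Type 0:} $z=0$ and $u\le u'$. Here $c_0=Q(v_0)$ for a basis vector $v_0$ of $L^*$ of height $u$, and
$$Z_1=Z+[c_0],\qquad w=\sigma(c_0),\qquad w'=\min\{\tau(c_0),\ d(\det Z)-u\}.$$

\emph{Type 1:} $z=1$. Here $c_0=\det Z$, $Z_1=Z$, $w=\sigma(c_0)$ and $w'=\tau(c_0)$.

\emph{Type 2:} $z=2$ and $u'<u$. Here $c_0=Q(v_0)$ for a basis vector $v_0$ of $L^+$ of height $u'$, and
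$$Z_1=Z-[c_0],\qquad w=\min\{\sigma(c_0),\ d(-\det Z)-u'\},\qquad w'=\tau(c_0).$$

\begin{proposition}
For each of the three types, $(*_s)$ holds iff $w'\ge w$ and, in case $w=e$, $Z_1$ is a space.
\end{proposition}

\begin{proof}
We use Lemmas 4.2 and 1.2 throughout.

\emph{Type 0.} We have $\Lambda_t=G_t(c_0,u,w)$, and $Z'$ must be $0$. So $(*_s)$ means that $\tau(c_0)\ge w$ and $Z\in\Gamma$. If $Z\in\Gamma$, then Lemma 4.3(i) and (ii) show that $d(\det Z)\ge u+w$, and that $Z_1$ is a space if $w=e$. Conversely, if $d(\det Z)\ge u+w$, then $\gamma(c_0,\det Z)\in\Gamma$ by Lemma 4.3(iii). This element is $Z$ if $Z_1$ is a space, and $Z+\chi$ otherwise. If $w<e$, then $\chi\in\Gamma$ by Lemma 4.3(iii) and (iv).

\emph{Type 1.} Let $Z'=[c']$ and $\psi$ be as in Lemma 4.2. By Lemma 4.3(i), $d(c_0c')\ge w$. For a basis vector $v$ of $L^+$ of weight $t$, (2) gives $Q(\psi v)\in G_t(c',0,w)=G_t(c_0,0,w)$. This group contains $\Lambda_t$, hence $Q(v)$. So $\tau(c_0)\ge w$. If $w=e$, then $\sigma(c')=e$, and $Z\in[c']+\Gamma$ is a space by Lemma 4.3(ii).

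Conversely, assume the conditions. Then $Z+\Gamma$ contains a space $[c']$ with $d(c_0c')\ge e$. This is $Z$ itself if $Z$ is a space, and otherwise it comes from Lemma 4.3(iv). Take $J=[c']$ with height $0$. Then $\g_t(J\perp L^*)=G_t(c_0,0,w)\supseteq\g_t(L^+)$.

\emph{Type 2.} Suppose first that $u'>e$. Then $\sigma=\tau=e$, and $w=e$ iff $\det Z=-1$. If $\det Z\ne-1$, then $Z$ is a space. If $\det Z=-1$, then $Z$ is a space iff $Z=\HH$, that is iff $Z_1$ is a space. So Lemma 4.4(i) gives the result.

Now let $u'<e$. For $Z'\in Z+\Gamma$ put $\delta=d(-\det Z')$. By Lemma 4.3(i),
\begin{equation}\tag{6}
w=\min\{\sigma(c_0),\ \delta-u'\}.
\end{equation}

Let $Z'$ and $\psi$ be as in Lemma 4.2, and put $t_0=\nu(v_0)$ and $c'=Q(\psi v_0)$. Since $c'\in c_0+\Lambda_{t_0}$, we have $\ord c'=t_0+u'$ and $d(c_0c')\ge w-u'$.

To prove $\tau(c_0)\ge w$ we may assume $w>u'$. Let $v$ be a basis vector of $L^+$ of weight $t$, and put $T=t+t_0$, $a=c'Q(\psi v)$ and $b=B(\psi v_0,\psi v)$. Then $a\in\p^{T+2u'}$ and $b^2-a\in(-\det Z')F^2\cap\p^T$. By (F2) and (6),
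$$b^2-a=y^2+r\quad\text{with }y^2\in\p^T,\ r\in\p^{T+u'+w}.$$
Now $(b-y)(b+y)=a+r\in\p^{T+2u'}$, so we can choose the sign of $y$ to make $(b-y)^2\in\p^{T+2u'}$. Then
$$a=(b-y)^2+2y(b-y)-r\in F^2+\p^{T+u'+w}.$$
Dividing by $c'$ gives $Q(\psi v)\in G_t(c',u',w)=G_t(c_0,u',w)$. This group contains $\Lambda_t$, hence $Q(v)$. So $\tau(c_0)\ge w$.

If $w=e$, then $d(c_0c')>e-u'$ and $\delta>e+u'$, so $(c_0c',-\det Z')=1$. As $Z'$ represents $c'$, it represents $c_0$, say $Z'=[c_0,c]$. Here $d(-c_0c)=\delta>e$, so $\sigma(c)=e$. By Lemma 4.3(ii), $Z_1\in[c]+\Gamma$ is a space.

Conversely, assume the conditions. We first find a space $Z'\in Z+\Gamma$ that represents some $c'$ with $d(c_0c')\ge e-u'$. If $Z_1$ is a space, take $Z'=Z$. Otherwise $Z=[c_0,c]+\chi$ for some $c$, and $w<e$. If $\sigma(c_0)<e$, Lemma 4.3(iv) gives $Z'=[c_0\eps,c]$. If instead $d(-c_0c)<e+u'$, then (F3) gives $\eps$ with $d(\eps)>e-u'$ and $(\eps,-c_0c)=-1$, so that $Z=[c_0\eps,c\eps]$.

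Take an orthogonal basis $f_0,f_1$ of $Z'$ with $Q(f_0)=c'$ and $Q(f_1)=-c'g$, so that $d(g)=\delta$. Give $f_0$ the height $u'$. By (1), $\sigma$ and $\tau$ take the same values at $c'$ as at $c_0$. If $w=\sigma(c_0)$, then $J=Ff_0$ gives $\g_t(J\perp L^*)=G_t(c',u',w)\supseteq\g_t(L^+)$.

Otherwise $\delta=u'+w<2e$ by (6). Write $g=y^2+r$ as in (F2), and put $f=yf_0+f_1$. Then $Q(f_0)Q(f)=-c'^2r$ has odd order, and
$$2\ord B(f_0,f)\ge\ord Q(f_0)Q(f)-\delta.$$
Give $f$ the height $h=\max\{u',w\}$. The weighted space $J$ with basis $f_0,f$ is integral, and $w_J(c')\le h\le\tau(c')$. So again $\g_t(J\perp L^*)\supseteq\g_t(L^+)$.
\end{proof}

\section{The final step}

\begin{lemma}
Assume 2.1(i). If $i$ is essential and $s\in I_i$, then $(*_s)$ is equivalent to $C_i(s)$.
\end{lemma}

\begin{proof}
We use the inequalities of Lemma 2.3 freely. They give
$$\min\{R_{i+1}-s,\ s-R_i\}+\min\{S_i-s,\ s-S_{i-1}\}\ge0.$$
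By duality we may assume that the first minimum is positive. Then $p=i$. Put $c=a_{1,i}b_{1,i-1}$. According to the second minimum, (5) leaves three cases.
\begin{itemize}
\item It is positive. Then $q=i-1$, and we have type 1 with $c_0=c$.
\item It is $S_i-s<0$. Then $q=i$, and we have type 0 with $u=s-S_i$ and $c_0=b_i$, up to a square.
\item It is $s-S_{i-1}<0$. Then $q=i-2$, and we have type 2 with $u'=S_{i-1}-s$ and $c_0=b_{i-1}$.
\end{itemize}
In each case $Z_1=X_i-Y_{i-1}$. We shall prove that
\begin{equation}\tag{7}
\min\{w,\ \iota+w'\}=\min\{w_i(s),\ \iota+w_i'(s)\}\quad\text{for all small }\iota\ge0.
\end{equation}
The left side is constant in $\iota$ iff $w'\ge w$, and it then equals $w$. The right side behaves in the same way. So the lemma follows from (7) and Proposition 4.5.

Let $\omega_M$ and $\omega_N$ be the minima of $e$ and, respectively, the terms
\begin{align*}
&d(-a_ja_{j+1})+\max\{R_{j+1}-s,\ \iota+s-R_j\},\\
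&d(-b_jb_{j+1})+\max\{\iota+S_{j+1}-s,\ s-S_j\},
\end{align*}
where $1\le j<n$. For $g\in F^\times$ let $\Omega(g)$ be the minimum of $\omega_M$, $\omega_N$ and the four numbers
\begin{equation}\tag{8}
\begin{aligned}
&R_{i+1}-s+d(-a_{i+1}g),&&\iota+s-R_i+d(a_ig),\\
&s-S_{i-1}+d(-b_{i-1}g),&&\iota+S_i-s+d(b_ig).
\end{aligned}
\end{equation}
We show that both sides of (7) equal $\Omega(c)$.

\emph{The right side.} It is the minimum of $e$, of the numbers (8) for $g=c$, and of
\begin{equation}\tag{9}
\begin{aligned}
&R_{i+1}-s+\min\{\alpha_{i+1},\beta_{i-1}\},&&\iota+s-R_i+\min\{\alpha_{i-1},\beta_{i-1}\},\\
&s-S_{i-1}+\min\{\alpha_i,\beta_{i-2}\},&&\iota+S_i-s+\min\{\alpha_i,\beta_i\}.
\end{aligned}
\end{equation}
The term of index $j$ in $\omega_M$ is at least $R_{i+1}-s+\alpha_{i+1}$ if $j>i$, and at least $\iota+s-R_i+\alpha_{i-1}$ if $j<i$. For $j=i$ it is at least one of the first two numbers in (8), by domination. The same argument applies to $\omega_N$. So the right side is $\le\Omega(c)$.

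For the reverse inequality we note that, for all $k$,
\begin{equation}\tag{10}
\alpha_k+\max\{R_k-s,\ \iota+s-R_{k+1}\}\ge\omega_M,\quad\beta_k+\max\{\iota+S_k-s,\ s-S_{k+1}\}\ge\omega_N.
\end{equation}
Indeed, put $f(\rho)=\max\{\rho-s,\iota+s\}$ and $\rho_j=R_j+R_{j+1}$. The first expression in (10) is the minimum of $e-\rho_k/2+f(\rho_k)$ and the numbers
$$d(-a_ja_{j+1})-R_j+\max\{0,\rho_j-\rho_k\}+f(\rho_k).$$
These are at least $e$ and $d(-a_ja_{j+1})-R_j+f(\rho_j)$, respectively, which are the terms of $\omega_M$. The second inequality is dual.

In (9), each quantity added to an $\alpha_k$ or $\beta_k$ is at least the one added to it in (10). For the first number this follows from $R_{i+1}+R_{i+2}>2s$, $R_{i+1}>S_{i-1}$ and $R_{i+1}+S_i>2s$. For the last it follows from $S_i\ge R_i$, $R_{i+1}+S_i>2s$ and $S_i+S_{i+1}>2s$. The other two are dual to these. So the right side of (7) equals $\Omega(c)$.

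\emph{The left side.} By Lemma 1.3, $\min\{\sigma(g),\iota+\tau(g)\}$ is the minimum of $\omega_M$, $\omega_N$, the first two numbers in (8), and
\begin{equation}\tag{11}
s-S_q+d(\pm b_qg),\qquad\iota+S_{q+1}-s+d(\pm b_{q+1}g).
\end{equation}
The signs in these four numbers are immaterial, as $d(-1)\ge e$. The terms $j=p$ of $\omega_M$ and $j=q$ of $\omega_N$ do not come from Lemma 1.3, but by domination they do not affect the minimum.

For type 1 take $g=c$. Then (11) is the second line of (8), and we are done.

For type 0 take $g=b_i$ and $h=\iota+S_i-s$. For type 2 take $g=-b_{i-1}$ and $h=s-S_{i-1}$. With suitable signs, each number in (11) and in the second line of (8) is then either $\infty$ or a term of $\omega_N$. Hence $\min\{\sigma(g),\iota+\tau(g)\}=\Omega(g)$, and the left side of (7) is $\min\{\Omega(g),\ h+d(gc)\}$. Now $h+d(gc)$ is one of the terms of $\Omega(c)$, and $h$ is the least of the four quantities added to a value of $d$ in (8). By domination this minimum equals $\Omega(c)$.
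\end{proof}

By Theorem 3.1, it remains to show that 2.1(i)--(iv) hold iff $(*_s)$ holds for all levels $s$.

\subsection{Proof of necessity}

Suppose that 2.1(i) fails at $i$, so $R_i>S_i$ and $R_i+R_{i+1}>S_{i-1}+S_i$. By (L1) there is a level $s$ with
$$S_{i-1}+S_i<2s<R_i+R_{i+1},\qquad S_i-e<s<R_i+e.$$
Either $s<R_i$ or $s>S_i$, and by duality we may assume $s<R_i$. From (5) we get $p\le i-1\le q$. As $z\ge0$, it follows that $p=q=i-1$. In Lemma 4.2 we then have $Z'=0$, so $b_i\in\Lambda_s$. This is impossible, because $S_i-s$ is smaller than both $e$ and $u=\min\{R_i-s,\ s-S_{i-1}\}$.

So 2.1(i) holds. Conditions (ii) and (iii) now follow from Lemma 5.1 and Proposition 2.5.

Under the hypothesis of 2.1(iv), take a level $s$ with $S_{i-1}+e<s<R_{i+2}-e$. By (L1) and (5) we have $p=i+1$, $q=i-1$ and $u,u'>e$. By Lemma 4.4(i), $X_{i+1}-Y_{i-1}$ is a space, that is $Y_{i-1}\to X_{i+1}$. \qed

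\subsection{Proof of sufficiency}

Assume 2.1(i)--(iv) and let $s$ be a level. Suppose that $p<q$. By (5), $R_j>S_j$ for some $p<j\le q$: take $j=q$ if $q=p+1$, and one of $p+1$, $p+2$ otherwise. But $R_j+R_{j+1}>2s>S_{j-1}+S_j$, against 2.1(i). So $z\ge0$.

In each of the following three cases, $i=p$ is essential and $s\in I_i$. Then $(*_s)$ holds by Proposition 2.5 and Lemma 5.1. In all three, (5) gives $S_{i-2}+S_{i-1}<2s<R_{i+1}+R_{i+2}$, so we need only check that $R_{i+1}>S_{i-1}$ and $S_{i-1}+R_i<2s<R_{i+1}+S_i$.

1. $z=1$. The inequalities follow at once from (5).

2. $z=0$. By duality we may assume $s-S_q<R_{p+1}-s$, that is $2s<R_{i+1}+S_i$. Then $R_{i+1}>2s-S_i>S_{i-1}$. So $i$ is essential, $R_i\le S_i$ by Lemma 2.3, and $S_{i-1}+R_i<2s$.

3. $z=2$ and $u'<u$. By duality we may assume $u'=S_{q+1}-s=S_{i-1}-s$. Then $S_{i-1}<R_{i+1}$ and $S_{i-1}+R_i<2s$. Also $R_{i+1}+S_i>S_{i-1}+S_i>2s$.

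By Lemma 4.4(ii), only the case $z=2$ with $e<u\le u'$ is left. Put $i=q+1$, so that
$$R_{i+1},\ S_{i-1}<s-e,\qquad R_{i+2},\ S_i>s+e.$$
By Lemma 4.4(i) we must show that $Y_{i-1}\to X_{i+1}$. This is trivial if $i=1$ or $i=n-1$. By (F4) we may also assume that $-a_{1,i+1}b_{1,i-1}$ is a square. Then $E_i>2e$ by Lemma 1.1(ii).

If $R_{i+1}>S_{i-1}$, the last assertion of Proposition 2.5 shows that 2.1(iii) applies at $i$, so $Y_{i-1}\to X_i$. If $R_{i+2}>S_i$, it applies likewise at $i+1$, so $Y_i\to X_{i+1}$. Either conclusion suffices. Otherwise $S_i\ge R_{i+2}>S_{i-1}+2e\ge R_{i+1}+2e$, and 2.1(iv) applies. This completes the proof of Theorem 2.1. \qed

\section*{References}

[B1] C. N. Beli, Integral spinor norm groups over dyadic local fields, J. Number Theory 102 (2003), 125--182.

[B2] C. N. Beli, Representations of integral quadratic forms over dyadic local fields, Electron. Res. Announc. Amer. Math. Soc. 12 (2006), 100--112.

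[B3] C. N. Beli, A new approach to classification of integral quadratic forms over dyadic local fields, Trans. Amer. Math. Soc. 362 (2010), 1599--1617.

[B4] C. N. Beli, Representations of quadratic lattices over dyadic local fields, arXiv:1905.04552.

[H] J. S. Hsia, Spinor norms of local integral rotations I, Pacific J. Math. 57 (1975), 199--206.

[He] Z. He, Arithmetic Springer theorem and $n$-universality under field extensions, arXiv:2312.09560.

[HH] Z. He and Y. Hu, On $n$-universal quadratic forms over dyadic local fields, arXiv:2204.01997.

[OM] O. T. O'Meara, Introduction to Quadratic Forms, Springer, Berlin, 1963.

[OM1] O. T. O'Meara, The integral representations of quadratic forms over local fields, Amer. J. Math. 80 (1958), 843--878.

[OM2] O. T. O'Meara, Witt's theorem and the isometry of lattices, Proc. Amer. Math. Soc. 7 (1956), 9--22.

[R] C. Riehm, On the integral representations of quadratic forms over local fields, Amer. J. Math. 86 (1964), 25--62.

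[X] F. Xu, Arithmetic Springer theorem on quadratic forms under field extensions of odd degree, Contemp. Math. 249 (1999), 175--197.

\end{document}
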